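# Exact storage capacity of extremely diluted symmetric $Q$-Ising neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the Parisi formula, the retrieval region of extremely diluted symmetric $Q$-Ising networks is located without any ansatz for the breaking of replica symmetry. At zero temperature and gain parameter $b<1/2$ there is retrieval if and only if the loading satisfies $\alpha<1$, for every $Q$. This replaces the replica-symmetric capacity $2/\pi$. The capacity remains exactly 1 at low positive temperatures. For $Q=\infty$ the retrieval region is obtained in closed form for all gains and temperatures.

## 1. Introduction

The phase diagrams of extremely diluted symmetric $Q$-Ising networks were derived by Bollé, Carlucci and Shim [1] in the replica-symmetric approximation. At zero temperature and $b\le1/\pi$ they found the capacity $2/\pi$, independent of $Q$. They also found that the upper retrieval boundary is re-entrant and lies where replica symmetry is unstable. They recalled the conjecture, made for $Q=2$ [2,3], that the true boundary is horizontal in the capacity-temperature plane, and left it open.

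For $Q=2$ this is Toulouse's prediction [4] for the ferromagnetic boundary of the Sherrington–Kirkpatrick (SK) model, which has recently been settled. Dey and Kang [5] related it to the zero-field susceptibility. Lopatto [6] proved that the support of the Parisi measure accumulates at the origin, and Pei [7] deduced the boundary. Pei also gave a computer-assisted proof of the accumulation, through the convexity of the function $\Gamma(t)/t$ defined below. These results concern spins $\pm1$. For $Q>2$ variational formulas are available [8–11], but we know of no exact determination of the boundary. Two difficulties are new: the activity of the neurons is not fixed, and at low temperature the input-output function is a staircase rather than a concave function.

Here we prove the following.

- There is no retrieval for $\alpha\ge1$, whatever $Q$, $b$ and $T$.
- For every $Q$, at $T=0$ and $b<1/2$, there is retrieval for all $\alpha<1$. The capacity is still exactly 1 at small $T>0$. For large $Q$ this extends to any $b<1$.
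- For $Q=\infty$ there is retrieval exactly when $\alpha<1$ and an explicit single-neuron inequality holds. At $T=0$ the region is $2b-1<\alpha<1$.

We take from [7] the idea of using the convexity of $\Gamma(t)/t$, and the continuity argument for the susceptibility. The new ingredients are a proof by hand of this convexity for general input-output functions, including staircases, and a monotonicity property that controls the steps.

Section 2 defines the model. Section 3 develops the mean-field theory for general $Q$. Section 4 applies it to arbitrary $Q$ (4.1), finite $Q$ (4.2) and $Q=\infty$ (4.3). Section 5 contains concluding remarks, and the appendix proves the convexity inequality.

## 2. The model

Each of $N$ neurons takes $Q$ equidistant values in $[-1,1]$, with spacing $\ell=2/(Q-1)$. For $Q=\infty$ it takes all values in $[-1,1]$. We write Tr for the uniform average over states. The patterns $\xi^\mu_i$, $\mu\le p$, are independent and uniform on the same set, with variance $A$. For $b\ge0$,
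$$
H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j+b\sum_i\sigma_i^2,\qquad
J_{ij}=\frac{c_{ij}}{Ac}\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu ,
$$
where the $c_{ij}$ are independent Bernoulli variables of mean $c/N$. We take $p=\lfloor\alpha c\rfloor$ with $\alpha>0$, $c\to\infty$ and $c=o(\sqrt N)$.

As in [1], we compare states with no condensed pattern and states with one. Let $m_\mu=(AN)^{-1}\sum_i\xi_i^\mu\sigma_i$. The patterns $\mu>s$ are kept uncondensed by using
$$
H_s=H+\frac{AN}2\sum_{\mu>s}m_\mu^2 .
$$
Let $f_s=-\lim (T/N)\,\mathbb E\ln\mathrm{Tr}\,e^{-\beta H_s}$ for $s=0,1$, where $\beta=1/T$. At $T=0$ we take the limit $T\downarrow0$. Clearly $f_1\le f_0$.

We say that there is **retrieval** if $f_1<f_0$. The capacity $\alpha_c$ is the supremum of the loadings with retrieval. By Jensen's inequality $f_0-f_1\le\frac A2\liminf\mathbb E\langle m_1^2\rangle_{H_1}$, so retrieval implies a macroscopic overlap with the pattern.

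A single neuron is described by
$$
\varphi_b(x)=T\ln\mathrm{Tr}\,e^{\beta(x\sigma-b\sigma^2)} ,
$$
and $\varphi_b'$ is its input-output function. We write $\langle\cdot\rangle_b$ for the average with weight $e^{-\beta b\sigma^2}$. An even function $\varphi$ is called *star-shaped* if $\varphi'(x)/x$ is non-increasing for $x>0$.

Dilution acts as Gaussian noise [12]. We need this in the following form.

**Lemma 1.** *For $T>0$ and $s\in\{0,1,p\}$, the mean free energy per neuron changes by $o(1)$ when $H_s$ is replaced by*
$$
-\sqrt{\frac\alpha N}\sum_{i<j}g_{ij}\sigma_i\sigma_j-\frac{AN}2\sum_{\mu\le s}m_\mu^2+b\sum_i\sigma_i^2, \tag{1}
$$
*with independent standard Gaussian $g_{ij}$.*

*Proof.* Write $\xi_i=(\xi_i^\mu)_\mu$. Given the patterns, the $J_{ij}$ are independent. Their means $\xi_i\cdot\xi_j/AN$ contribute $-\frac{AN}2\sum_\mu m_\mu^2+O(p)$ to $H$. Their variances are $(1-c/N)(\alpha+Y_{ij})/N$, where $Y_{ij}=(\xi_i\cdot\xi_j)^2/A^2c-\alpha$ and $Y_{ii}=0$. Their third absolute moments have mean $O(N^{-1}c^{-1/2})$. Lindeberg's replacement therefore makes them Gaussian at a cost $O(c^{-1/2})$.

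By Gaussian interpolation, changing all variances to $\alpha/N$ costs $O(\mathbb E\|Y\|/N)+o(1)$. For distinct indices,
$$
\mathbb E_{\xi_j}Y_{ij}Y_{jk}=\Big(\frac{|\xi_i|^2}{Ac}-\alpha\Big)\Big(\frac{|\xi_k|^2}{Ac}-\alpha\Big)+\frac{2(\xi_i\cdot\xi_k)^2}{A^2c^2}+O(1/c),
$$
which has mean square $O(c^{-2})$. Hence $N^{-4}\mathbb E\,\mathrm{tr}\,Y^4=O(c^{-2}+N^{-1})\to0$. ∎

## 3. Mean-field theory with replica symmetry breaking

Define
$$
\Psi(h)=\lim\frac TN\,\mathbb E\ln\mathrm{Tr}\exp\beta\Big[N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j-b\sum_i\sigma_i^2+h\sum_i\xi_i\sigma_i\Big],
$$
where $\xi$ is now a single pattern. Lemma 1, Laplace's method and concentration give
$$
-f_0=\sqrt\alpha\,\Psi(0),\qquad -f_1=\sqrt\alpha\,\max_{h\ge0}\Big[\Psi(h)-\tfrac12\sqrt\alpha\,Ah^2\Big], \tag{2}
$$
with $\Psi$ evaluated at temperature $\hat T=T/\sqrt\alpha$ and gain $\hat b=b/\sqrt\alpha$. In statements about $\Psi$ we omit the hats.

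### 3.1. The variational formula

Let $T>0$. For a probability measure $\zeta$ on $[0,1]$ put $\gamma(t)=\beta\zeta([0,t])$, and solve
$$
\Phi_t+\tfrac12(\Phi_{xx}+\gamma\Phi_x^2)=0,\qquad \Phi(1,\cdot)=\varphi_{b+\beta(1-u)/2}. \tag{3}
$$
Where $\gamma=\beta$, going back a time $r$ turns $\varphi_{b'}$ into $\varphi_{b'-\beta r/2}$. The Parisi formula reads
$$
\Psi(h)=\max_u\min_\zeta\mathcal P,\qquad
\mathcal P(u,\zeta,h)=\mathbb E\,\Phi(0,h\xi)+\frac\beta4\Big(\int q^2d\zeta-u^2\Big). \tag{4}
$$
Here $\min_\zeta\mathcal P+\beta u^2/4$ is the limit defining $\Psi$ when $\frac{\beta u}2\sum\sigma_i^2-\frac\beta{4N}(\sum\sigma_i^2)^2$ is added inside the bracket. This is the formula with self-overlap correction; see [10] for $h=0$ and [11] for the pattern field. Maximizing over $u$ removes the added terms.

We use the standard calculus for (3) [13,14], which needs only a smooth convex terminal function with bounded derivatives. The function $\Phi$ is even and convex in $x$, with $|\Phi_x|\le1$, and
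$$
\Phi(0,x)=\max_M\mathbb E\Big[\Phi\Big(1,x+W_1+\int_0^1\gamma M\Big)-\frac12\int_0^1\gamma M^2\Big]. \tag{5}
$$
The maximum is over processes $|M|\le1$ adapted to a Brownian motion $W$. It is attained at the martingale $M_t=\Phi_x(t,X_t)$, where $dX=\gamma M\,dt+dW$. With $X_0=h\xi$ set
$$
\Gamma(t)=\mathbb EM_t^2,\qquad G(q)=\int_q^1(\Gamma(t)-t)\,dt .
$$
Then $\Gamma'=\mathbb E\Phi_{xx}^2$ and $\frac d{dt}\mathbb E\Phi_{xx}=-\gamma\Gamma'$ along $X$. The functional $\mathcal P$ is convex in $\zeta$, and $\zeta$ minimizes it if and only if it is carried by the minima of $G$.

Let $(u,\zeta)$ be optimal in (4). The convex function $\min_\zeta\mathcal P+\beta u^2/4$ of $(u,h)$ is touched from above by a smooth one, so it is differentiable there. Two consequences follow. First, $u=\mathbb E\langle\sigma^2\rangle$, the bracket being the single-neuron average at $(1,X_1)$. Second, $\mathbb E\,\xi\Phi_x(0,h\xi)$ is a subgradient of $\Psi$ at $h$.

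Since $\Gamma\le u$ and $\Gamma(1)<1$, minimality of $G$ gives
$$
\Gamma(q)=q\le u,\qquad \Gamma'(q)\le1\qquad\text{for } q\in\operatorname{supp}\zeta . \tag{6}
$$
In particular $\Phi(u,\cdot)=\varphi_b$. Put $S(t)=\int_t^u\gamma$. Integrating backwards from $\mathbb E\Phi_{xx}(1,X_1)=\beta(u-\Gamma(1))$ and using (6), we get
$$
\mathbb E\Phi_{xx}(t,X_t)=S(t)-\gamma(t)(\Gamma(t)-t). \tag{7}
$$
The left side is constant up to the first point of the support. There (6) and the Cauchy–Schwarz inequality apply, so
$$
\chi:=\mathbb E\Phi_{xx}(0,h\xi)=S(0)\le1 . \tag{8}
$$

We also need
$$
\Psi(h)+bu\le h+\int_0^uS(t)\,dt . \tag{9}
$$
To see this, let $q=\max\operatorname{supp}\zeta$. As $G$ is constant on the support, $\int_0^q\gamma(\Gamma-t)=0$. Itô's formula and (7) then give
$$
\Psi(h)=\mathbb E\Phi(q,X_q)-\int_0^qt\gamma-\frac\beta4(u^2-q^2),\qquad
\mathbb EX_qM_q\le h+\int_0^q(t\gamma+S).
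$$
Now $\Phi(q,\cdot)=\varphi_{b'}$ with $b'=b-\beta(u-q)/2$, and $\varphi_{b'}(x)\le\langle x\sigma-b'\sigma^2\rangle$ because relative entropy is non-negative. Also $\mathbb E\langle\sigma^2\rangle=u$ at time $q$. Thus $\Psi(h)+bu\le h+\int_0^qS+\beta(u-q)^2/4$, which implies (9).

### 3.2. The susceptibility

Suppose that $T>0$, or that $T=0$ and $\Psi(0)>0$. Take optimal pairs $(u_n,\zeta_n)$ at fields $h_n\downarrow0$ and temperatures $T_n$. Here $T_n=T$ in the first case and $T_n\downarrow0$ in the second.

The $u_n$ stay away from zero; in the second case this follows from (8) and (9). By (8), $\gamma_n(t)\le1/(u_n-t)$. Helly's theorem and interior parabolic estimates therefore give a subsequence along which $u_n\to u$, $\gamma_n\to\gamma$ almost everywhere on $(0,u)$, and all $x$-derivatives of $\Phi_n$ converge locally uniformly on $[0,u)\times\mathbb R$.

We call the result a *weak-field limit*. It has $X_0=0$ and $\chi=\Phi_{xx}(0,0)\le1$. With $\gamma_0=\gamma(0+)$, inequality (9) becomes
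$$
\Psi(0)+bu\le\chi u-\tfrac12\gamma_0u^2 . \tag{10}
$$

Suppose that all weak-field limits have $\chi\ge\chi_*$. Then for each $\varepsilon>0$ the subgradient of $\Psi$ is at least $(\chi_*-\varepsilon)Ah$ for small $h$. In the second case this holds uniformly at small positive temperatures. Integrating in $h$ and using (2), we conclude:
$$
\text{there is retrieval if }\chi_*>\sqrt\alpha . \tag{11}
$$

**Lemma 2.** *If a weak-field limit has $\chi<1$, one of the following holds.*

(i) *$T>0$, and $\chi=\beta u$ solves $\chi=\beta\langle\sigma^2\rangle_{b-\chi/2}$.*

(ii) *There is $q\in(0,u]$ such that $\gamma=\gamma_0>0$ on $(0,q)$ and $\Gamma(t)/t$ is not convex on $(0,q)$.*

*Proof.* We have $\Gamma(0)=0$ and $\Gamma'(0)=\chi^2<1$, so $\Gamma(t)<t$ on some interval $(0,t_0]$. By (6), for each $\varepsilon>0$ the support of $\zeta_n$ eventually misses $[\varepsilon,t_0]$. If along a subsequence it has no point above $t_0$, then $\zeta_n\to\delta_0$ and $\chi=\lim\beta_nu_n$. This is case (i).

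Otherwise let $q_n\to q$ be the first support point above $t_0$. Then $\gamma$ is constant on $(0,q)$. The inequalities $G_n(0)\ge G_n(q_n)$ and $\Gamma_n\le q_n$ on $[0,q_n]$ give
$$
\int_0^q(\Gamma-t)\,dt\ge0,\qquad \Gamma\le q\ \text{ on }(0,q).
$$
If $\Gamma(t)/t$ were convex, it would be smaller than 1 throughout $(0,q)$, a contradiction. Finally, $\gamma_0=0$ is impossible, because the Hermite expansion would make $\Gamma(t)/t$ a power series with non-negative coefficients. ∎

### 3.3. Controlling the steps

Let $\varphi$ be even, convex and smooth, with bounded derivative, and put $v=\varphi'/x$. A *rise* of $\varphi$ is a maximal interval $(x_1,x_2)\subset(0,\infty)$ on which $v'>0$. It is bounded, because $v\ge0$ and $v\to0$. Its *size* is
$$
\omega=\int_{x_1}^{x_2}(x^2-x_1^2)\,v'(x)\,dx .
$$
The star-shaped functions are those without rises. The next lemma, proved in the appendix, is the central estimate.

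**Lemma 3.** *For every $L$ there is $\varepsilon(L)>0$, with $\varepsilon(1/2)=1/6$, such that the following holds. Let $\gamma=\gamma_0>0$ on $(0,q)$, let $X_0=0$, and let $t\in(0,q)$. Then $(\Gamma/t)''\ge0$ at $t$ if $\Phi(t,\cdot)$ has no rise. The same is true if $\gamma_0\le L$ and every rise has $\gamma_0\omega\le\varepsilon(L)$.*

To bound the sizes, take $\kappa>0$ and $\Theta=\varphi-\kappa x^2/2$, and define
$$
d_\kappa(\varphi)=2\sup\{\Theta(y)-\Theta(x):\ 0\le y\le x<x',\ \Theta(x')>\Theta(x)\}.
$$
We set $d_\kappa=0$ if there is no such triple. This quantity is lower semicontinuous under locally uniform convergence of $\varphi'$.

**Lemma 4.**

(a) *A star-shaped function has $d_\kappa=0$ for all $\kappa$. Every rise satisfies $\omega\le\liminf_{\kappa\uparrow v(x_2)}d_\kappa$.*

(b) *If $\Phi$ solves the equation in (3) on $[t,u]$, then $d_\kappa(\Phi(t,\cdot))\le d_{\kappa'}(\Phi(u,\cdot))$, where $1/\kappa'=1/\kappa+\int_t^u\gamma$.*

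(c) *Let $Q<\infty$ and $\eta>0$. For all sufficiently small $T$, all $b\in[0,1]$ and all $\kappa$, we have $d_\kappa(\varphi_b)\le\ell b+\eta$. If $Q=3$ and $\kappa\le2$, also $d_\kappa(\varphi_b)\le\kappa b^2+\eta$.*

*Proof.* (a) We have $\Theta'=x(v-\kappa)$, which gives the first claim. If $v(x_\kappa)=\kappa$ inside a rise, then $\Theta$ increases just after $x_\kappa$. Integration by parts gives $2[\Theta(x_1)-\Theta(x_\kappa)]=\int_{x_1}^{x_\kappa}(x^2-x_1^2)v'$.

(b) The argument is of lap-number type [15]. Put $1/\kappa(r)=1/\kappa+\int_t^r\gamma$. The function $\frac12\kappa(r)x^2+\frac12\int_r^u\kappa$ also solves the equation. Its difference $\Theta(r,x)$ from $\Phi$ is even in $x$ and satisfies
$$
\Theta_r+\tfrac12\Theta_{xx}+\tfrac12\gamma\,(\Phi_x+\kappa(r)x)\,\Theta_x=0 .
$$
So $\Theta$ is a martingale along the absolute value of the corresponding diffusion.

Take $y<x<x'$ with $\Theta(t,x)$ smaller than both $\Theta(t,y)$ and $\Theta(t,x')$. By optional stopping, from each outer point there is a continuous path up to time $u$ along which $\Theta$ never falls more than $\varepsilon$ below its initial value. From $x$ there is one along which it never exceeds its initial value by more than $\varepsilon$. For small $\varepsilon$ the middle path cannot meet the others, so the three end points are again ordered. Now let $\varepsilon\to0$.

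(c) In the supremum it suffices to let $x$ be a local minimum of $\Theta$. There $\varphi_b'(x)=\kappa x$ and $x\varphi_b''(x)\ge\varphi_b'(x)$. Since $\varphi_b$ increases,
$$
2[\Theta(y)-\Theta(x)]\le\kappa x^2=x\varphi_b'(x).
$$
Consider sequences with $T\to0$ and convergent $b$. There is nothing to prove unless $x\varphi_b'(x)$ stays away from zero. Away from the steps of the limiting staircase, $x\varphi_b''\to0$ uniformly. Along a subsequence, therefore, $x$ tends to a step $b(\sigma_-+\sigma_+)>0$ between neighbouring states $\sigma_-<\sigma_+$.

In the limit $\kappa x\le\sigma_+$, $\varphi_b(x)=b\sigma_-\sigma_+$ and $\varphi_b(y)\le y^2/4b$. The difference $\Theta(y)-\Theta(x)$ increases with $\kappa$. At $\kappa=\sigma_+/x\ge1/2b$ we have $\Theta(y)\le0$, so twice this difference is at most $\sigma_+x-2b\sigma_-\sigma_+\le\ell b$. For $Q=3$ the step is at $x=b$, which gives the second bound. ∎

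By semicontinuity these bounds apply to weak-field limits. In case (ii), for $t<q$, the integral in (b) tends to $\chi-\gamma_0t$. Combining Lemmas 2–4 we obtain in particular:
$$
\text{case (ii) cannot occur if }\varphi_b\text{ is star-shaped.} \tag{12}
$$

## 4. Thermodynamic and retrieval properties

### 4.1. Arbitrary $Q$

**Theorem 1.** *Let $\alpha\ge1$. For all $Q$, $b$ and $T$ we have $f_1=f_0$. The free energy of the unmodified Hamiltonian $H$ also converges to $f_0$.*

*Proof.* We use a second-moment argument of the kind in [16]. It suffices to treat $T>0$ and the model (1) with $s=p$, since $H\le H_1\le H_0$. Let first $\alpha>1+\varepsilon$.

The function $\mathbb Ee^{z\xi}$ equals $\sinh(Q\ell z/2)/(Q\sinh(\ell z/2))$, or $\sinh z/z$ for $Q=\infty$. It is a product of factors $1+z^2/z_k^2$ with real $z_k$, and so is at most $e^{Az^2/2}$.

Condition the patterns on the event that their $p\times p$ Gram matrix has norm at most $(1+\varepsilon)AN$. Its probability tends to 1. Consider the likelihood ratio of the couplings in (1) with respect to pure noise. With $\tilde\xi$ an independent conditioned copy of the patterns, its second moment is at most
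$$
(1+o(1))\,\mathbb E\exp\sum_{\mu,\nu}\frac{(\xi^\mu\cdot\tilde\xi^\nu)^2}{2\alpha A^2N}
\le(1+o(1))\Big(1-\frac{1+\varepsilon}\alpha\Big)^{-p^2/2}=e^{o(N)} .
$$
The inequality follows by Gaussian linearization of each square.

For pure noise, a fixed deviation of the free energy per neuron has exponentially small probability. By Cauchy–Schwarz the same holds under the conditioned law. The free energy is bounded in $L^2$, so its mean tends to $f_0$. The case $\alpha=1$ follows because the mean free energy of (1) is Lipschitz in the noise amplitude, uniformly in $N$. ∎

Two facts about $T=0$ will be needed.

**A spectral bound.** For $\alpha<1$, the largest eigenvalue $\lambda$ of the coupling matrix in (1) tends to $2\sqrt\alpha$ when $s=0$, and to $1+\alpha$ when $s=1$ [17]. If $\lambda\le2b$, the energy is at least $-o(N)$. Since the state $\sigma=0$ is available for odd $Q$ and for $Q=\infty$,
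$$
\text{there is no retrieval at }T=0\text{ for these }Q\text{ if }\alpha\le2b-1 . \tag{13}
$$

Conversely, if $\lambda>2b$ and $Q=\infty$, the ground-state energy per neuron is negative. Indeed, after adding a negligible diagonal, the noise is rotation invariant. The top eigenvector, normalized to length $\sqrt N$, is then a combination of $\xi$ and a uniformly random orthogonal direction. Its entries therefore have bounded empirical fourth moment. Multiplying it by $\varepsilon$ and clipping to $[-1,1]$ gives the energy $(b-\lambda/2)\varepsilon^2+O(\varepsilon^3)$ per neuron.

**The SK ground state exceeds 0.762.** Put $Z_t=\int_0^t[\frac\pi2\cos\frac{\pi r}2]^{1/2}dW_r$, and let $M_t$ be the conditional expectation of $\operatorname{sign}Z_1$ at time $t$. This is a time change of the Krivine diffusion [18]. The arcsine law gives $\mathbb EM_t^2=t$.

Use $M$ in (5), with $Q=2$, $b=0$, $u=1$ and $\varphi_0(x)\ge M_1x-T\ln2$. The terms containing $\gamma$ cancel in (4). As $T\to0$ we get the lower bound
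$$
\mathbb EM_1W_1=\int_0^1\sqrt{\cos(\pi t/2)}\,dt=\frac1\pi B\Big(\frac12,\frac34\Big)=0.7627\ldots
$$
Restricting the trace to spins $\pm1$, we conclude that for finite $Q$
$$
\Psi(0)\ge e_0-b,\qquad e_0=0.76,\qquad\text{if }T\ln Q\le0.002 . \tag{14}
$$

### 4.2. Finite $Q$

**Theorem 2.** *Let $Q<\infty$.*

(a) *At $T=0$ and $0\le b<1/2$, there is retrieval if and only if $\alpha<1$.*

(b) *There is $T_0(Q)>0$ such that for $T\le T_0$ and $0\le b\le1/2$ there is retrieval whenever $0.97\le\alpha<1$. Hence $\alpha_c=1$.*

(c) *For every $b<1$ there is $Q_0$ such that, for each $Q\ge Q_0$, $\alpha_c=1$ at all sufficiently small $T\ge0$.*

For odd $Q$, (13) shows that the thresholds $1/2$ in (a) and $1$ in (c) cannot be increased.

*Proof.* By Theorem 1 we may assume $\alpha<1$. We first bound $\chi$ in the model $\Psi$, at zero or small temperature.

Let $b\le e_0$, and consider a weak-field limit with $\chi<1$. From (10), (14) and $1/u\ge2-u\ge1$ we get
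$$
\chi\ge\min\Big(2e_0-b,\ e_0+\frac{\gamma_0}2\Big),\qquad \chi-\gamma_0u\ge e_0-\frac{\gamma_0}2 . \tag{15}
$$
Case (i) of Lemma 2 does not occur at $T=0$. Nor does it occur for $b\le0.51$ and small $T$, since it requires $u\le T$, whereas $u\ge\Psi(0)\ge1/4$. For $Q=2$, case (ii) is excluded by (12).

So let $Q\ge3$ and assume case (ii). By Lemma 3, either $\gamma_0>1/2$, or some $\Phi(t,\cdot)$ with $t<q$ has a rise with $\gamma_0\omega>1/6$. Suppose $\gamma_0\le1/2$. We claim that every rise satisfies
$$
\omega\le b+\eta,\qquad\text{and}\qquad\omega\le\tfrac23b+\eta\quad\text{if }b\le0.6 . \tag{16}
$$
Here $\eta$ is as in Lemma 4(c), and we may take $\eta=0$ at $T=0$.

The claim is immediate from Lemma 4, except for the second bound when $Q=3$. In that case note that $\omega\le x_2^2v(x_2)\le x_2\le1/v(x_2)$, because $x_2v(x_2)\le1$. Also $\chi-\gamma_0t\ge1/2$ by (15). Lemma 4 therefore gives
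$$
\omega\le\frac{b^2}{\omega+1/2}+\eta .
$$
For $b\le0.6$ we have $b^2/(\frac23b+\frac12)\le\frac23b$, which proves (16).

Now take $b\le0.51$ and $\eta=0.003$. Then $\gamma_0>0.485$ in either alternative, and (15) gives $\chi>1$, a contradiction. Hence
$$
\chi=1\qquad\text{for }b\le0.51\text{ and all sufficiently small }T\ge0 . \tag{17}
$$

At $T=0$ we also have
$$
\chi\ge\frac1{2b}\qquad\text{if }b\ge0.51\text{ and }\Psi(0)>0 . \tag{18}
$$
To check this we may assume $\chi<1$. For $b\le0.6$, (16) gives $\gamma_0\ge1/4b$. For $0.6\le b\le e_0$ it gives $\gamma_0\ge1/6b$. In both ranges each term of the minimum in (15) is at least $1/2b$. For $b\ge e_0$, (10) gives $\chi>b>1/2b$.

We return to the network.

(a) If $\Psi(0)\le0$, then $f_0\ge0$, while the state $\sigma=\xi^1$ gives $f_1\le-A(\frac12-b)<0$. If $\Psi(0)>0$, then (17) and (18) give $\chi\ge\min(1,\sqrt\alpha/2b)>\sqrt\alpha$, and (11) applies.

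(b) Here $\hat b\le0.51$, so (17) and (11) apply.

(c) Fix $b_1\in(b,1)$, and take $\alpha$ so close to 1 that $\hat b\le b_1$. By section 4.1, $\Psi(0)>0$ for $Q=\infty$ at $T=0$ and gain $b_1$. Rounding to $Q$ states changes the energy per neuron by $O(\ell)$. So there is $e>0$ such that $\Psi(0)\ge e$ for all large $Q$, all gains up to $b_1$, and $T$ small enough depending on $Q$.

By (10), $u\ge e$, and hence $\gamma_0\le1/e$ by (8). Case (i) is excluded for $T<e$. All rises have $\gamma_0\omega\le(\ell+\eta)/e$, which is less than $\varepsilon(1/e)$ for small $\ell$ and $\eta$. This excludes case (ii). Thus $\chi=1$, and (11) applies. ∎

### 4.3. $Q=\infty$

For $Q=\infty$, the function $\varphi_b'$ is concave on $[0,\infty)$ for all $b$ and $T$. Indeed, by [19] this concavity holds for any even single-spin weight $e^{-V}$ with $V\to\infty$ and $V'$ convex on $[0,\infty)$. We take $V=\beta b\sigma^2+\sigma^{2k}$ and let $k\to\infty$. So $\varphi_b$ is star-shaped. Direct differentiation shows the same for $Q=2$, and for $Q=3$ when $b\le T\ln4$.

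**Theorem 3.** *Let $T>0$ and let $\varphi_b$ be star-shaped. Then there is retrieval if and only if*
$$
\alpha<1\qquad\text{and}\qquad
\frac{\mathrm{Tr}\,\sigma^2e^{-\beta(b-\alpha/2)\sigma^2}}{\mathrm{Tr}\,e^{-\beta(b-\alpha/2)\sigma^2}}>T . \tag{19}
$$
*For $Q=\infty$ and $T=0$, there is retrieval if and only if $2b-1<\alpha<1$.*

*Proof.* Let $\alpha<1$. We work first with the model $\Psi$ at $T>0$. By Lemma 4, each $\varphi_{b-z/2}$ with $z\ge0$ is star-shaped. Let $\chi_0=\beta u_0$ be the smallest positive zero of
$$
D(z)=\beta\langle\sigma^2\rangle_{b-z/2}-z .
$$
By Lemma 2 and (12), every weak-field limit has $\chi\ge\min(1,\chi_0)$. So there is retrieval if $\chi_0>\sqrt\alpha$.

Now let $\chi_0\le\sqrt\alpha$, and put $\mathcal P_0=\mathcal P(u_0,\delta_0,0)$. For $0\le z\le\chi_0$, star-shapedness gives
$$
\varphi_{b-z/2}(x)\le\varphi_{b-z/2}(0)+\tfrac12\chi_0x^2 .
$$
For $u\le u_0$ choose $\zeta=\delta_0$ in (4), and note that $\partial_u\mathcal P(u,\delta_0,0)=D(\beta u)/2\ge0$. For $u\ge u_0$ choose $\zeta=\delta_q$ with $q=u-u_0$. Then $\Phi(q,\cdot)=\varphi_{b-\chi_0/2}$ and $\frac\beta4(q^2-u^2)=-\frac12\chi_0q-\frac\beta4u_0^2$. Both choices give $\mathcal P\le\mathcal P_0+\frac12\chi_0Ah^2$. Hence
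$$
\Psi(h)\le\mathcal P_0+\tfrac12\chi_0Ah^2 . \tag{20}
$$

Next take $u=u_0$, $\zeta=\delta_0$ and $h=0$. For $t\le u_0$ we have $0\le\Phi_x(t,x)/x\le\chi_0$, and Itô's formula gives $\mathbb EX_tM_t=\chi_0t$. So $\Gamma(t)\le\chi_0^2t\le t$. For $t\ge u_0$ we have $\Gamma(t)\le u_0\le t$. Thus $G$ is minimal at 0, $\delta_0$ is a minimizer, and $\Psi(0)\ge\mathcal P_0$. By (20) and (2) there is no retrieval.

It remains to make the condition $\chi_0>\sqrt\alpha$ explicit. Star-shapedness at the origin implies $\langle\sigma^4\rangle\le3\langle\sigma^2\rangle^2$. At a zero $z<1$ of $D$, therefore,
$$
D'(z)=\tfrac12\beta^2\,\mathrm{Var}(\sigma^2)-1\le z^2-1<0 .
$$
So $D$ has at most one zero in $[0,1)$, and $\chi_0>\sqrt\alpha$ is equivalent to $D(\sqrt\alpha)>0$. Restoring $\hat T$ and $\hat b$ gives (19).

Finally let $Q=\infty$ and $T=0$. In view of (13) we may assume $2b-1<\alpha<1$. Then $f_1<0$ by section 4.1, which gives retrieval if $\Psi(0)\le0$. If $\Psi(0)>0$, Lemma 2 and (12) give $\chi=1$, and (11) applies. ∎

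At $b=0$, condition (19) reproduces two features of the lower boundary reported in [1]. For $Q=\infty$ that boundary meets the $T$-axis at $T=1/3$. For $Q=3$ and $T=0.7$ it lies at $\alpha=1.4\ln(7/6)\approx0.22$. The re-entrant upper boundary of [1] is replaced by the line $\alpha=1$.

## 5. Concluding remarks

The horizontal retrieval boundary has been established for $Q=\infty$ at all gains and temperatures. For every finite $Q$ it has been established at low temperature and $b\le1/2$. In the $2$-Ising-like range $b\le1/\pi$ of [1], the zero-temperature capacity is independent of $Q$, as found there, but larger by a factor $\pi/2$. The underlying fact is Toulouse's identity $\chi=1$, obtained here for multi-state neurons without determining the whole Parisi measure.

For finite $Q\ge3$, outside the ranges of Theorems 2 and 3, we have not determined the boundary; Theorem 1 still gives $\alpha_c\le1$. Our results concern equilibrium and compare one condensed pattern with none. They do not describe metastable retrieval or the competition with mixture states.

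## Appendix. Proof of Lemma 3

On $(0,q)$, the variable $X_t$ has density proportional to $\exp[\gamma_0\Phi(t,x)-x^2/2t]$. Itô's formula gives $\Gamma''=\mathbb E[\Phi_{xxx}^2-2\gamma_0\Phi_{xx}^3]$. Fix $t$ and put
$$
U(x)=\gamma_0\Phi(t,\sqrt t\,x),\qquad v=U'/x,\qquad w=xv',\qquad a=U''=v+w\ge0 .
$$
This rescaling multiplies the sizes of rises by $\gamma_0$, and $xv\le\gamma_0$.

Let $E$ be the average over $x>0$ with density proportional to $e^{U-x^2/2}$. The expression $F'-x(1-v)F$ integrates to zero over any interval at whose ends $Fe^{U-x^2/2}$ vanishes. Using this with $F=xv^2+xv^3$, we find
$$
\begin{aligned}
\gamma_0^2t^4(\Gamma/t)''&=E[a'^2-2a^3-2a^2+2x^2v^2]\\
&=E[a'^2-2w^2-6vw^2-2w^3+2x^2v^4].
\end{aligned}
$$

The last integrand is non-negative where $w=0$. On each maximal interval where $w\ne0$, we subtract from it $2(F'-x(1-v)F)$ for a suitable $F(x,v,w)$. We have $v'=w/x$, $w'=a'-w/x$ and $a'^2-2F_wa'\ge-F_w^2$. The new integrand is therefore at least
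$$
I=-F_w^2+2(F_w-F_v)\frac wx-2F_x+2x(1-v)F-2w^2-6vw^2-2w^3+2x^2v^4 .
$$
It suffices to show that $I\ge0$.

**Intervals with $w<0$.** Write $w=-rv$, where $0<r\le1$ by convexity. Take
$$
F=\frac{w^2}x-\frac23xvw(v+w).
$$
Substitution gives
$$
I=\frac{2r^2v^2}{x^2}+\frac{14+4r(1-r)}9\,x^2v^4+\frac43r(1-r)x^2v^3-\frac23r(4+2r-r^2)v^3 .
$$
The first two terms sum to at least $\frac23\sqrt{28}\,rv^3$. The last is at least $-\frac{10}3rv^3$. Hence $I\ge0$, which proves the lemma when there is no rise.

**A rise $(x_1,x_2)$.** Take
$$
F=\psi\,\frac{w^2}x,\qquad\psi=\frac{x^2}{1+x^2}+\tau\Delta,\qquad\Delta=\frac{x^2}{x^2-x_1^2}\ge1 .
$$
Here $\tau\in(0,1)$ is a decreasing function of the running size $\omega(x)=\int_{x_1}^x(y^2-x_1^2)v'(y)\,dy$. The function $F$ vanishes at both ends, since $w=O(x-x_1)$ at $x_1$ and $w(x_2)=0$. Using $\omega'=xw/\Delta$ and $x\Delta'=2\Delta(1-\Delta)$, we obtain
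$$
I=\Lambda\frac{w^2}{x^2}-(6+2\psi)vw^2+2x^2v^4+\Big(2\Big|\frac{d\tau}{d\omega}\Big|-2\Big)w^3,
$$
$$
\Lambda=4\tau(1-\tau)\Delta^2+2\tau\Delta\,\frac{(1-x^2)^2}{1+x^2}.
$$
Note that $6+2\psi\le8+2\tau\Delta$.

Let $L=1/2$. Choose $\tau=24/25$ at $\omega=0$, and
$$
-\frac{d\tau}{d\omega}=\frac{1+(4+\tau)^2/(4\sqrt2)}{2\sqrt{\tau(1-\tau)}} .
$$
The coefficient of $w^3$ is then at least $C=(4+\tau)^2/\big(4\sqrt{2\tau(1-\tau)}\big)$. There are two cases.

*Case $\tau^2\Delta\le16$.* Two applications of the arithmetic-geometric mean inequality give
$$
\Lambda\frac{w^2}{x^2}+2x^2v^4+Cw^3\ge4\sqrt{2\tau(1-\tau)}\,\Delta v^2w+Cw^3\ge2(4+\tau)\sqrt\Delta\;vw^2 .
$$
Moreover $(4+\tau)\sqrt\Delta-(4+\tau\Delta)=(\sqrt\Delta-1)(4-\tau\sqrt\Delta)\ge0$. So $I\ge0$.

*Case $\tau^2\Delta>16$.* Now $\Delta>16$ and $8+2\tau\Delta\le\frac52\tau\Delta$. Since $xv\le L$, it suffices that
$$
\frac{4(1-\tau)\Delta}x+\frac{2(1-x^2)^2}{x(1+x^2)}\ge\frac52L=\frac54 . \tag{A.1}
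$$
For $x\le2$ the first term is at least $32/25$. For $x\ge2$ the second is at least $9/5$. So again $I\ge0$.

Finally, $\tau$ stays positive as long as $\omega$ is less than
$$
\int_0^{24/25}\frac{2\sqrt{\tau(1-\tau)}\;d\tau}{1+(4+\tau)^2/(4\sqrt2)} .
$$
On $[0,1]$ the weight $2\sqrt{\tau(1-\tau)}$ has mass $\pi/4$, and under it $(4+\tau)^2$ has mean $325/16$. By Jensen's inequality, the integral over $[0,1]$ is at least
$$
\frac{\pi/4}{1+325/(64\sqrt2)}>0.171 .
$$
The part above $24/25$ is less than $0.003$. The integral therefore exceeds $1/6$, as required.

For general $L$, start from $\tau=1/2$ and split the cases at $\tau^2\Delta=R$. Choose $R\ge16$ so large that the left side of (A.1) is at least $5L/2$ for all $x$ when $\Delta>R$. For $\tau^2\Delta\le R$ we have $(4+\tau\Delta)^2\le(24+R)\Delta$. The first case then goes through with $24+R$ in place of $(4+\tau)^2$ in the equation for $\tau$. This gives some $\varepsilon(L)>0$. ∎
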